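\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
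\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{The critical density for sampling a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the density of point sensors needed to recover a bandlimited function on $\R^d$ from the space-time samples of its flow. The flow is either a convolution semigroup or the heat flow in an inhomogeneous medium with Lipschitz conductivity. The critical density is the largest spectral multiplicity of the generator per unit volume. Below it, no set of sensors is stable. Above it, every separated set becomes stable after a generic, arbitrarily small perturbation. For isotropic media in dimension at most three, we show that the critical density is zero. In such a medium every lattice, however sparse, has small perturbations that are stable for all bandwidths at once. En route, we prove that Landau's necessary density condition is generically sufficient for sampling, and we extend the Bourgain--Klein theorem on the continuity of the density of states to scalar Lipschitz conductivities.
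\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of a bandlimited function $f$ on $\R^d$ from the values that its states $f_t$, $0\le t\le L$, take at a fixed set of sensors. Two kinds of evolution are considered.

In a homogeneous medium, $f$ belongs to the Paley--Wiener space
\[
PW_\Sigma=\{f\in L^2(\R^d):\supp\widehat f\subseteq\Sigma\},\qquad \widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx,
\]
of a compact set $\Sigma$. It evolves by convolution: $\widehat{f_t}=\widehat\phi^{\,t}\widehat f$, where $\widehat\phi$ is continuous and positive on $\Sigma$.

In an inhomogeneous medium, $f_t=e^{-tH}f$ solves the heat equation generated by
\begin{equation}\label{eq:H}
H=-\nabla\cdot(a\nabla)+V .
\end{equation}
The conductivity $a$ is a real symmetric matrix function, $V$ is real, and for some $M\ge1$ we have $M^{-1}\le a\le M$, $|\nabla a|\le M$ and $|V|\le M$. No periodicity or ergodicity is assumed. Bandwidth is measured by $H$: the initial state lies in the range $PW_c(H)$ of the spectral projection $\un_{[-M,c^2]}(H)$.

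\begin{example}\label{ex:heat}
The kernels with $\widehat\phi(\xi)=e^{-|\xi|^\alpha}$, $0<\alpha\le2$, describe ordinary and fractional diffusion. For $H=-\Delta$, the space $PW_c(H)$ is the Paley--Wiener space of the ball of radius $c$, and the two models coincide with $\alpha=2$.
\end{example}

All sets of sensors are assumed to be separated. Our starting point is the following question, posed for convolutions on the line by Aldroubi, Gr\"ochenig, Huang, Jaming, Krishtal and Romero \cite{AGHJKR}.

\begin{problem}\label{pro}
For which sets $\Lambda\subset\R^d$ are there $A,B>0$ such that
\begin{equation}\label{eq:frame}
A\norm f^2\le\int_0^L\sum_{\lambda\in\Lambda}|f_t(\lambda)|^2\,dt\le B\norm f^2
\end{equation}
for all bandlimited $f$? Such a set is called \emph{stable}.
\end{problem}

The upper bound always holds. The lower bound is sensitive to the exact positions of the sensors. For the heat flow on the line, lattices below the Nyquist rate are unstable \cite{LV}, while some periodic sets of arbitrarily small density are stable \cite{AGHJKR}. For a class of even kernels on the line, Ulanovskii and Zlotnikov \cite{UZ} described the sets that are stable for all bandwidths. Zlotnikov \cite{Z} did the same in the plane for a two-parameter family of Gaussians. These results depend on translation invariance and on the symmetry of the kernel. For variable coefficients, the density theorems that we know of concern samples at a single time. Gr\"ochenig and Klotz \cite{GK} obtained necessary conditions, and Bownik and van Velthoven \cite{BvV} constructed sampling sets near the critical density.

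We show that, up to arbitrarily small displacements of the sensors, Problem \ref{pro} is decided by a density. Write
\[
D^-(\Lambda)=\liminf_{R\to\infty}\inf_{Q}\frac{\#(\Lambda\cap Q)}{R^d},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\sup_{Q}\frac{\#(\Lambda\cap Q)}{R^d},
\]
where $Q$ runs over the half-open cubes of side $R$ parallel to the axes. Given a set $\Gamma$ with separation $s>0$, consider the sets $\Gamma_u=\{\gamma+u_\gamma:\gamma\in\Gamma\}$, where $u$ lies in the open ball of radius $s/4$ in $\ell^\infty(\Gamma;\R^d)$. We say that a \emph{generic perturbation} of $\Gamma$ has a property if $\Gamma_u$ has it for a dense $G_\delta$ set of $u$. In particular, $\sup_\gamma|u_\gamma|$ may then be taken as small as we please.

\subsection{Sampling a convolution flow}
The Nyquist rate is replaced by the size of the largest level set of $\widehat\phi$:
\[
m(\phi,\Sigma)=(2\pi)^{-d}\sup_{s>0}\big|\{\xi\in\Sigma:\widehat\phi(\xi)=s\}\big| .
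\]

\begin{theorem}\label{thm:conv}
Let $\Gamma\subset\R^d$ be separated.
\begin{enumerate}
\item If $\Gamma$ is stable for the flow of $\phi$ on $PW_\Sigma$, then $D^-(\Gamma)\ge m(\phi,\Sigma)$.
\item A generic perturbation of $\Gamma$ is stable simultaneously for all $L>0$ and all pairs $(\phi,\Sigma)$ with $m(\phi,\Sigma)<D^-(\Gamma)$.
\end{enumerate}
\end{theorem}

The theorem covers every kernel of the class considered in \cite{AGHJKR}. For the kernels of Example \ref{ex:heat} we have $m(\phi,\Sigma)=0$.

\subsection{Sampling the heat flow in a medium}
For a compact set $K\subset\R$, let $PW_K$ be the range of $\un_K(H)$, and let
\[
\varrho_K(x)=\sup\{|f(x)|^2: f\in PW_K,\ \norm f\le1\}
\]
be the diagonal of its reproducing kernel. The number of states per unit volume with energy in $K$, and the multiplicity per unit volume of an energy $E$, are
\[
\cN(K)=\limsup_{R\to\infty}\sup_Q\frac1{R^d}\int_Q\varrho_K,\qquad
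\mu(E)=\lim_{\eps\to0}\cN([E-\eps,E+\eps]).
\]
The quantity $\cN$ is the density of states outer measure of \cite{BK}. Since the medium may vary from region to region, we compare sensors and states on the same cubes. The \emph{surplus} of $\Gamma$ over $K$ is
\begin{equation}\label{eq:surplus}
\cS(\Gamma,K)=\sup_{K'}\ \liminf_{R\to\infty}\ \inf_Q\frac1{R^d}\Big(\#(\Gamma\cap Q)-\int_Q\varrho_{K'}\Big),
\end{equation}
where $K'$ runs over the compact neighborhoods of $K$. Clearly,
\begin{equation}\label{eq:sandwich}
D^-(\Gamma)-\mu(E)\le\cS(\Gamma,\{E\})\le D^+(\Gamma)-\mu(E).
\end{equation}

\begin{theorem}\label{thm:heat}
Let $H$ be given by \eqref{eq:H}, and let $\Gamma\subset\R^d$ be separated.
\begin{enumerate}
\item If $\Gamma$ is stable on $PW_c(H)$, then $\cS(\Gamma,\{E\})\ge0$ for all $E<c^2$.
\item A generic perturbation of $\Gamma$ is stable on $PW_c(H)$ simultaneously for all $L>0$ and all $c$ such that $\cS(\Gamma,\{E\})>0$ for every $E\in[-M,c^2]$.
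\end{enumerate}
In particular,
\begin{equation}\label{eq:rate}
\sup_{E<c^2}\mu(E)\le\inf\{D^+(\Lambda):\Lambda\text{ is stable on }PW_c(H)\}\le\sup_{E\le c^2}\mu(E).
\end{equation}
\end{theorem}

By monotonicity, the two ends of \eqref{eq:rate} agree for all but countably many $c$. Thus, samples at a single time require one sensor for each state in the whole band, whereas space-time samples require one for each state at the worst single energy. In finite dimensions, the corresponding role of the eigenspaces was identified in \cite{ACMT}.

Arbitrarily sparse stable networks therefore exist at all bandwidths exactly when $\mu\equiv0$, that is, when the density of states is continuous. Continuity of the density of states is the subject of Problem 14 of Simon \cite{Si}. Bourgain and Klein \cite{BK} proved it for $-\Delta+V$ with bounded $V$ and $d\le3$. A scalar Lipschitz conductivity corresponds to a potential that is only a distribution of order one, so their theorem does not cover it. We prove continuity in this case too.

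\begin{theorem}\label{thm:dos}
Let $d\le3$ and let $a$ be scalar. There is a constant $C=C(M)$ such that
\[
\cN([E-\eps,E+\eps])\le C\big(\log\tfrac1\eps\big)^{-1/13},\qquad |E|\le M,\quad0<\eps\le\tfrac12 .
\]
\end{theorem}

As $M$ may be enlarged, we get $\mu\equiv0$. Theorem \ref{thm:heat} and \eqref{eq:sandwich} then give the following.

\begin{coro}\label{cor:main}
Let $d\le3$ and let $a$ be scalar. If $\Gamma$ is separated and $D^-(\Gamma)>0$, for instance if $\Gamma$ is a lattice, then a generic perturbation of $\Gamma$ is stable on $PW_c(H)$ for all $c>0$ and all $L>0$.
\end{coro}

\subsection{Technical overview}
Observing a flow over a time interval separates the energies from each other. A set is therefore stable if and only if it is a sampling set for every sufficiently narrow spectral window. Here $\Lambda$ is a \emph{sampling set} for a space if $\norm f^2\le C\sum_\Lambda|f(\lambda)|^2$ on that space. The difficulty is that the same sensors must serve all windows. This is resolved by a theorem on ordinary sampling. In its statement, $PW_K$ is either a spectral subspace of $H$ or the classical space of a compact set $K\subset\R^d$. In the classical case $\varrho_K=(2\pi)^{-d}|K|$, and hence
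\begin{equation}\label{eq:classical}
\cS(\Gamma,K)=D^-(\Gamma)-(2\pi)^{-d}|K| .
\end{equation}

\begin{theorem}\label{thm:static}
A generic perturbation of a separated set $\Gamma$ is a sampling set for $PW_K$ simultaneously for all compact sets $K$ with $\cS(\Gamma,K)>0$.
\end{theorem}

This is a converse to Landau's theorem \cite{La}. For the classical spaces, particular sets that sample all compact spectra of subcritical measure were found by Olevskii and Ulanovskii \cite{OU}, who perturbed the integers, and by Matei and Meyer \cite{MM}, who used simple quasicrystals. Combined with Lemma \ref{lem:window} below, their results already provide some stable sets of density close to $m(\phi,\Sigma)$. Theorem \ref{thm:static} applies to every $\Gamma$ and needs no group structure.

The proof keeps a small part of the sensors in reserve. The others are placed greedily, and unique continuation shows that the functions they miss form a space of very small density. The missed functions may be concentrated around a few reserve sensors. We therefore reweight the reserve until every one of its sensors carries a small share of the load. This is a form of the radial isotropic position of Barthe and Forster \cite{Ba,Fo}, and the main point is that the weights stay bounded below, independently of the dimension of the space. The method of interlacing polynomials of Marcus, Spielman and Srivastava \cite{MSS} then selects one position for each reserve sensor. Selection results of this kind have been applied to sampling in \cite{Bo,BvV}.

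\subsection{Paper organization and contributions}
Section \ref{sec:pre} collects the properties of bandlimited functions that we need and a density bound of Landau type. Theorem \ref{thm:static} is proved in Section \ref{sec:pert}. In Section \ref{sec:flow}, we deduce Theorems \ref{thm:conv} and \ref{thm:heat}. Theorem \ref{thm:dos} is proved in Section \ref{sec:dos}.

Our results concern the existence of the constant $A$ in \eqref{eq:frame} and do not estimate it. We do not treat sets of exactly critical density. We also do not decide whether $\mu$ vanishes for anisotropic media or for $d\ge4$.

\section{Bandlimited functions in a medium}\label{sec:pre}

To treat both models together, let $\bH$ denote either $H$ or the $d$-tuple $-i\nabla$. For a compact subset $K$ of $\R$ or of $\R^d$, respectively, $PW_K$ is the range of $\un_K(\bH)$. We write $K\Subset K'$ when $K$ lies in the interior of $K'$.

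\subsection{Regularity, unique continuation and locality}
The first lemma is standard. The use of an additional variable in its proof is borrowed from \cite{JL}.

\begin{lemma}\label{lem:basic}
Let $K$ be compact.
\begin{enumerate}
\item For $f\in PW_K$ we have $\sum_{n\in\Z^d}\norm f^2_{C^1(n+[0,1]^d)}\le C\norm f^2$.
\item Given $\ell,r,s,\tau>0$, there is $C$ such that for every set $U$ with separation at least $s$ and every $f\in PW_K$,
\[
\sum_{y\in U}\sup_{B(y,\ell)}|f|^2\le\tau\norm f^2+C\sum_{y\in U}\int_{B(y,r)}|f|^2 .
\]
\item If $g\in C_c^\infty$, then $(g(\bH)h)(x)=\langle h,g_x\rangle$ for $h\in L^2$, where $|g_x(y)|\le C_N(1+|x-y|)^{-N}$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bH=-i\nabla$, part (3) is clear, and parts (1) and (2) follow from the case $H=-\Delta$. So let $\bH=H$ and $K\subset[-\Theta,\Theta]$ with $\Theta\ge1$. Put
\[
\cE_y(f)=\sum_{m\ge0}(2\Theta)^{-2m}\norm{H^mf}^2_{L^2(B(y,2\ell))}.
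\]
The sum of $\cE_y(f)$ over a separated set is at most $C\norm f^2$. The function $F(x,t)=\sum_mt^{2m}H^mf(x)/(2m)!$ solves the elliptic equation $\partial_t^2F=HF$, and $F(\cdot,0)=f$. Interior estimates \cite[Chapter 8]{GT} give $\norm f^2_{C^1(B(y,\ell))}\le C\cE_y(f)$. This proves (1).

For (2), we may assume $r\le\ell$. It suffices to show that for every $\tau>0$,
\[
\sup_{B(y,\ell)}|f|^2\le\tau\cE_y(f)+C\int_{B(y,r)}|f|^2 .
\]
Suppose not. After translations, we obtain operators $H_n$ and functions $f_n$ with $\sup_{B(0,\ell)}|f_n|=1$, $\cE_0(f_n)\le1/\tau$ and $\int_{B(0,r)}|f_n|^2\to0$. Along a subsequence, the conductivities converge locally uniformly and the potentials converge weak-$*$, defining an operator $H_\infty$. By Caccioppoli's inequality, we may also assume that each $H_n^mf_n$ converges weakly in $H^1_{\rm loc}(B(0,2\ell))$ to some $h_m$. Then $H_\infty h_m=h_{m+1}$ and $\norm{h_m}\le C(2\Theta)^m$. Since $h_0=0$ on $B(0,r)$, all $h_m$ vanish there. Hence $\sum_mt^{2m}h_m/(2m)!$ solves an elliptic equation with Lipschitz leading coefficients in $B(0,2\ell)\times\R$ and vanishes on an open set. It is zero by unique continuation \cite{AKS}. But $f_n\to h_0$ uniformly on $B(0,\ell)$, a contradiction.

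For (3), write $g(H)=\frac1{2\pi}\int\widehat G(t)\cos(t\sqrt{H+M})\,dt$ with $G(s)=g(s^2-M)$. Finite propagation speed \cite{CGT,Sik} gives
\[
\norm{\un_Qg(H)\un_{Q'}}\le C_N(1+\dist(Q,Q'))^{-N}
\]
for unit cubes $Q,Q'$. A function with bounded $C^1$ norm and with $L^2$ norm $t$ on a unit cube is $O(t^{2/(d+2)})$ there. By (1), this applies to $g(H)h$ with $\norm h\le1$ and $\supp h\subset Q'$, so $\norm{g_x}_{L^2(Q')}$ decays rapidly. It also applies to $g_x\in PW_{\supp g}$, which gives the pointwise bound.
\end{proof}

By (1), every closed subspace $Z\subset PW_K$ has a reproducing kernel $k_x$. Its diagonal $\varrho_Z(x)=\norm{k_x}^2$ is bounded, and equals $\sum_i|e_i(x)|^2$ for any orthonormal basis $(e_i)$ of $Z$.

If $K\Subset K'$, a \emph{cutoff for $(K,K')$} is a smooth $g$ with $\un_K\le g\le\un_{K'}$. For such $g$ we have $g_x\in PW_{K'}$, and the projection of $g_x$ onto $PW_K$ is the reproducing kernel of $PW_K$.

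We will also use a consequence of the singular value decomposition. For a Hilbert--Schmidt operator $T$ and $t>0$, there is an operator $T'$ with
\begin{equation}\label{eq:trunc}
\norm{T-T'}\le t,\qquad\norm{T'}\le\norm T,\qquad\rank T'\le t^{-2}\norm T_{HS}^2 .
\end{equation}

\subsection{A necessary density condition}
The next lemma follows the approach of \cite{RS,NO} to Landau's theorem. We state it for general local measurements because it will be used again in Section \ref{sec:dos}.

\begin{lemma}\label{lem:landau}
Let $K\Subset K'$, let $\{y_j\}$ be separated, and let $B_j$ be linear maps of rank at most $n_j$ from $PW_{K'}$ into Hilbert spaces. Suppose that
\[
\norm{B_jf}\le C_0\sup_{B(y_j,\ell)}|f|\quad\text{and}\quad\norm f^2\le\sum_j\norm{B_jf}^2,\qquad f\in PW_{K'} .
\]
Then, for every cube $Q$ of side $R\ge1$,
\[
\int_Q\varrho_K\le\sum_{\dist(y_j,Q)\le\sqrt R}n_j+CR^{d-1/2},
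\]
where $C$ depends only on $\bH,K,K',C_0,\ell$ and the separation.
\end{lemma}

\begin{proof}
Call $j$ near if $\dist(y_j,Q)\le\sqrt R$, and far otherwise. The map $f\mapsto(B_jf)_j$ has a left inverse of norm at most one. Let $W$ be the image under this inverse of the direct sum of the ranges of the near $B_j$. Then $\dim W\le\sum_{\rm near}n_j$. Let $g$ be a cutoff for $(K,K')$. For $x\in Q$, Lemma \ref{lem:basic}(3) gives
\[
\dist(g_x,W)^2\le\sum_{\rm far}\norm{B_jg_x}^2\le CR^{-1/2}.
\]
Thus $\varrho_K(x)\le\norm{g_x}^2\le\norm{P_Wg_x}^2+CR^{-1/2}$, where $P_W$ is the orthogonal projection onto $W$. Finally, $\int\norm{P_Wg_x}^2dx=\norm{g(\bH)P_W}_{HS}^2\le\dim W$.
\end{proof}

Taking point evaluations for the $B_j$, and a compact set between $K$ and $K'$ in place of $K$, we obtain:

\begin{coro}\label{cor:landau}
If $\Lambda$ is a sampling set for $PW_{K'}$ and $K\Subset K'$, then $\cS(\Lambda,K)\ge0$.
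\end{coro}

\section{Sampling after a small perturbation}\label{sec:pert}

The core of Theorem \ref{thm:static} is the following statement about a single space.

\begin{prop}\label{prop:one}
Let $\Gamma$ be separated, $\cS(\Gamma,K)>0$ and $r>0$. There are points $\lambda_\gamma$ with $|\lambda_\gamma-\gamma|\le r$ that form a sampling set for $PW_K$.
\end{prop}

We fix some notation for the proof. By hypothesis, there are compact sets $K\Subset K'\Subset K''$ and a tiling of $\R^d$ by cubes of side $R_0$, called \emph{cells}, such that $\#(\Gamma\cap Q)\ge\int_Q\varrho_{K''}+2$ for every cell $Q$. Choose one point of $\Gamma$ in each cell. These points form the \emph{reserve} $\Gamma_1$, and we put $\Gamma_0=\Gamma\setminus\Gamma_1$. Since $\varrho_{K''}$ is bounded, there is $q>1$ with
\begin{equation}\label{eq:cells}
\#(\Gamma_0\cap Q)\ge\max\Big(1,\ q\int_Q\varrho_{K''}\Big)\qquad\text{for every cell }Q .
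\end{equation}
We may assume that $r$ is less than a quarter of both $R_0$ and the separation of $\Gamma$. Write $Y=PW_{K'}$ and $B_\gamma=\overline{B(\gamma,r)}$.

\subsection{Greedy placement}
We first place the sensors of $\Gamma_0$ so that they miss only a space of small density.

\begin{lemma}\label{lem:greedy}
For every $\delta>0$ there are points $\lambda_\gamma\in B_\gamma$ $(\gamma\in\Gamma_0)$, a number $\sigma>0$, a closed subspace $Z\subset Y$ and an integer multiple $R_1$ of $R_0$ such that
\begin{equation}\label{eq:defect}
\dist(h,Z)^2\le\fb(h):=\sigma^{-1}\sum_{\gamma\in\Gamma_0}|h(\lambda_\gamma)|^2,\qquad h\in Y,
\end{equation}
and $\int_Q\varrho_Z\le\delta R_1^d$ for every cube $Q$ of side $R_1$.
\end{lemma}

\begin{proof}
Let $\sigma>0$ be arbitrary for now, and enumerate $\Gamma_0=\{\gamma_1,\gamma_2,\dots\}$. Having chosen $\lambda_1,\dots,\lambda_{i-1}$, let $\lambda_i$ be a maximum point on $B_{\gamma_i}$ of the continuous function
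\[
\varrho_i(x)=\max\Big\{|h(x)|^2:h\in Y,\ \norm h^2+\sigma^{-1}\sum_{j<i}|h(\lambda_j)|^2\le1\Big\}.
\]
Define $\varrho_\infty$ in the same way, using all the points. Then $\varrho_\infty\le\varrho_i\le\varrho_Y$. Let $\cU(\eta)$ be the family of cells that contain a point where $\varrho_\infty\ge\eta$. Applying Lemma \ref{lem:basic}(2) to an extremal function and a single point, we obtain:

\smallskip
$(*)$ \emph{Given $\eta,\ell>0$, there is $\eta'>0$, independent of $\sigma$, such that $\max_{\overline{B(y,r)}}\varrho_\infty\ge\eta'$ whenever $y$ is within distance $\ell$ of a cell of $\cU(\eta)$.}
\smallskip

For a finite family $\cF$ of cells, let $N(\cF)$ be the number of points of $\Gamma_0$ in them, and let $\cF^\ell$ be the family of cells within distance $\ell$ of one of them. Fix $\vartheta\in(0,1)$ with $q_1=(1-\vartheta)^2q>1$. We claim that for every $\eta>0$ there are $\theta,\ell>0$, independent of $\sigma$, such that
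\begin{equation}\label{eq:grow1}
N(\cF^\ell)\ge q_1N(\cF)\qquad\text{for all finite }\cF\subset\cU(\eta),\text{ provided }\sigma\le\theta .
\end{equation}

Let $N=N(\cF)$, and let $G$ be the Gram matrix of the reproducing kernels $k_{\lambda_i}\in Y$ of the $N$ points with $\gamma_i$ in a cell of $\cF$. By $(*)$ and the choice of $\lambda_i$, these points satisfy $\varrho_i(\lambda_i)\ge\eta'$, with $\eta'$ depending only on $\eta$. Add the points one at a time, in their original order. The determinant formula for rank-one updates gives
\[
\det(\sigma I+G)=\prod_i\big(\sigma+\widetilde\varrho_i(\lambda_i)\big)\ge(\eta')^N .
\]
Here $\widetilde\varrho_i\ge\varrho_i$ is defined like $\varrho_i$, but with only the earlier points of this subfamily.

By Lemma \ref{lem:basic}(1), $\norm G\le C_0$. Choose $\theta\le\frac12$ with $(2\theta)^\vartheta(1+C_0)<\eta'$. If $\sigma\le\theta$, then at most $\vartheta N$ eigenvalues of $G$ are below $\theta$. So $\norm{\sum c_ik_{\lambda_i}}^2\ge\theta\norm c^2$ on a subspace of $\C^N$ of dimension at least $(1-\vartheta)N$.

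Let $g$ be a cutoff for $(K',K'')$, and let $F\subset PW_{K''}$ consist of the functions $h=\sum c_ig_{\lambda_i}$ with $c$ in this subspace. Projecting onto $Y$, we get $\norm h^2\ge\theta\norm c^2$, so $\dim F\ge(1-\vartheta)N$. Let $\Omega$ be the union of the cells of $\cF^\ell$. By Lemma \ref{lem:basic}(3) and Schur's test, $\int_{\R^d\setminus\Omega}|h|^2\le\vartheta\theta\norm c^2\le\vartheta\norm h^2$ if $\ell$ is large, depending only on $\vartheta\theta$. Summing over an orthonormal basis of $F$ and using \eqref{eq:cells}, we find
\[
(1-\vartheta)^2N\le\int_\Omega\varrho_F\le\int_\Omega\varrho_{K''}\le q^{-1}N(\cF^\ell).
\]
This proves \eqref{eq:grow1}.

By $(*)$, applied at the centers of the cells, $\cF^\ell\subset\cU(\eta_1)$ for some $\eta_1>0$ that depends only on $\eta$. We may thus iterate \eqref{eq:grow1} any prescribed number $n$ of times, starting from $\eta=\delta/4$, provided $\sigma$ is small enough. Let $Q$ be a cube of side $R$, and let $\cF$ consist of the cells of $\cU(\delta/4)$ that meet $Q$. We obtain $q_1^n\#\cF\le C(R+C_n)^d$, with $C$ independent of $n$ and $\sigma$. For $R\ge C_n$ it follows that
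\[
\int_Q\varrho_\infty\le(\delta/4+Cq_1^{-n})R^d .
\]
We now fix $n$ with $Cq_1^{-n}\le\delta/4$, then $\sigma$, and then $R_1\ge C_n$.

Let $S$ be the positive operator on $Y$ with quadratic form $\fb$, and let $Z$ be its spectral subspace for $[0,1]$. Then \eqref{eq:defect} holds, and $\varrho_Z(x)\le2\langle(I+S)^{-1}k_x,k_x\rangle=2\varrho_\infty(x)$.
\end{proof}

From now on, we fix the objects given by Lemma \ref{lem:greedy} with $\delta=2^{-10}R_0^{-d}$.

\subsection{Balancing the reserve}
For $\gamma\in\Gamma_1$, let $\fa_\gamma(h)$ be the mean of $|h|^2$ over $B_\gamma$. The next lemma says that the loss of any set of reserve balls leaves far fewer unobserved dimensions than there are balls in the set.

\begin{lemma}\label{lem:loss}
There is $C_1$ such that for every finite $U\subset\Gamma_1$ there is a subspace $Y_U\subset Y$ of codimension at most $\#U/64$ on which
\[
\norm h^2\le C_1\Big(\fb(h)+\sum_{\gamma\in\Gamma_1\setminus U}\fa_\gamma(h)\Big).
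\]
\end{lemma}

\begin{proof}
Group the cells into cubes of side $R_1$. Let $\Omega$ be the union of those cubes all of whose reserve points lie in $U$. Then $|\Omega|\le R_0^d\,\#U$. Each of the other cubes contains a point of $\Gamma_1\setminus U$, so Lemma \ref{lem:basic}(2) gives
\[
\norm{\un_{\R^d\setminus\Omega}h}^2\le\tfrac1{16}\norm h^2+C\sum_{\gamma\in\Gamma_1\setminus U}\fa_\gamma(h).
\]
Next, $\norm{\un_\Omega P_Z}_{HS}^2=\int_\Omega\varrho_Z\le2^{-10}\#U$. By \eqref{eq:trunc}, we have $\norm{\un_\Omega P_Zh}\le\frac14\norm h$ on a subspace $Y_U$ of codimension at most $\#U/64$. It remains to combine these bounds with \eqref{eq:defect} in the inequality
\[
\norm h\le\norm{\un_{\R^d\setminus\Omega}h}+\norm{\un_\Omega P_Zh}+\dist(h,Z).\qedhere
\]
\end{proof}

We need a version with slowly varying weights.

\begin{lemma}\label{lem:weighted}
There is $C_2$ with the following property. For every $N\ge1$ there is $R\ge1$ such that for every $y\in\R^d$ and every finite $U\subset\Gamma_1$, the weight $\omega(x)=(1+|x-y|/R)^{-N}$ satisfies
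\begin{equation}\label{eq:weighted}
\sup_{\gamma'\in\Gamma_1}\ \sup_{x\in B_{\gamma'}}\omega(\gamma')^2|f(x)|^2\le C_2\Big(\fb(f)+\sum_{\gamma\in\Gamma_1\setminus U}\omega(\gamma)^2\fa_\gamma(f)\Big)
\end{equation}
for all $f$ in a subspace of $PW_K$ of codimension at most $\#U/64$.
\end{lemma}

\begin{proof}
Let $g$ be a cutoff for $(K,K')$. For $f\in PW_K$, put $h=g(\bH)(\omega f)\in Y$ and $e=h-\omega f$. Since $g(\bH)f=f$,
\[
e(x)=\int\overline{g_x(z)}\,\Big(1-\frac{\omega(x)}{\omega(z)}\Big)\,\omega(z)f(z)\,dz,\qquad
\Big|1-\frac{\omega(x)}{\omega(z)}\Big|\le\frac NR(1+|x-z|)^N .
\]
Lemma \ref{lem:basic}(3) and Young's inequality give
\[
\sum_{n\in\Z^d}\sup_{n+[0,1]^d}|e|^2\le C_NR^{-2}\norm{\omega f}^2 .
\]
Hence $\norm e^2$, $\norm e_\infty^2$, $\fb(e)$ and $\sum\fa_\gamma(e)$ are all at most $C_N'R^{-2}\norm{\omega f}^2$.

The condition $h\in Y_U$ defines a subspace of $PW_K$ of codimension at most $\#U/64$. Take $R$ large, depending on $N$. Then $\omega$ varies by a factor of at most $2$ on each $B_\gamma$, and the terms containing $e$ can be absorbed. As $\omega\le1$, Lemma \ref{lem:loss} yields
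\[
\norm{\omega f}^2\le C\Big(\fb(f)+\sum_{\gamma\in\Gamma_1\setminus U}\omega(\gamma)^2\fa_\gamma(f)\Big)
\]
on this subspace. Moreover, $\norm{\omega f}_\infty\le\norm h_\infty+\norm e_\infty\le C\norm{\omega f}$. In both inequalities, $C$ is independent of $N$.
\end{proof}

Let $X\subset PW_K$ be a nonzero finite-dimensional subspace. For weights $w_\gamma\in[e^{-T},1]$, consider the quadratic form
\[
\fq_w=\fb+\sum_{\gamma\in\Gamma_1}w_\gamma\fa_\gamma
\]
on $X$. Lemma \ref{lem:loss} with $U=\emptyset$ shows that
\begin{equation}\label{eq:coercive}
\fq_w(f)\ge C_1^{-1}e^{-T}\norm f^2 .
\end{equation}
The \emph{load} of $\gamma$ is $\pi_\gamma=w_\gamma\sum_i\fa_\gamma(e_i)$, where $(e_i)$ is any $\fq_w$-orthonormal basis of $X$.

\begin{lemma}\label{lem:balance}
There is $T>0$ such that for every such $X$ there are weights $w_\gamma\in[e^{-T},1]$ with $\pi_\gamma\le1/16$ for all $\gamma\in\Gamma_1$.
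\end{lemma}

\begin{proof}
Choose $b\ge1$ with $C_2e^{-b}\le1/32$. Let $N=db$, and take $R$ from Lemma \ref{lem:weighted}. Put $T=(n+1)b$, where the integer $n$ will be chosen below. Write $w_\gamma=e^{-\alpha_\gamma}$, and minimize
\[
\log\det\fq_w+\tfrac1{16}\sum_\gamma\alpha_\gamma\qquad\text{over }\alpha\in[0,T]^{\Gamma_1}.
\]
This function is lower semicontinuous in the product topology and finite at $0$, so a minimizer exists. Its derivative in $\alpha_\gamma$ is $\frac1{16}-\pi_\gamma$. Therefore, at the minimizer,
\[
\alpha_\gamma>0\ \Longrightarrow\ \pi_\gamma\ge\tfrac1{16},\qquad\qquad\alpha_\gamma<T\ \Longrightarrow\ \pi_\gamma\le\tfrac1{16}.
\]
It suffices to show that no $\alpha_\gamma$ equals $T$.

Suppose that $\alpha_y=T$ for some $y\in\Gamma_1$. Let $\omega$ be the weight of Lemma \ref{lem:weighted} centered at $y$, and put
\[
U_t=\{\gamma\in\Gamma_1:w_\gamma<e^{-t}\omega(\gamma)^2\},\qquad t\ge0 .
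\]
Then $y\in U_{nb}$. Every $\gamma\in U_0$ satisfies $\alpha_\gamma>0$ and $\omega(\gamma)^2>e^{-T}$. The second condition gives
\begin{equation}\label{eq:U0}
\#U_0\le CR^de^{dT/(2N)}=CR^de^{(n+1)/2}.
\end{equation}

Fix $t\ge0$. Let $X_1\subset X$ be a subspace of codimension at most $\#U_t/64$ on which \eqref{eq:weighted} holds with $U=U_t$. By the definition of $U_t$, the right side of \eqref{eq:weighted} is at most $C_2e^t\fq_w(f)$. Hence
\[
w_\gamma|f(x)|^2\le C_2e^{-b}\fq_w(f)\le\tfrac1{32}\fq_w(f),\qquad f\in X_1,\quad\gamma\in U_{t+b},\quad x\in B_\gamma .
\]
Thus a $\fq_w$-orthonormal basis of $X_1$ satisfies $w_\gamma\sum_i|e_i(x)|^2\le1/32$ for these $\gamma$ and $x$. Complete it to a $\fq_w$-orthonormal basis of $X$. Each added vector contributes at most $1$ to the sum of all loads. Consequently,
\[
\tfrac1{16}\#U_{t+b}\le\sum_{\gamma\in U_{t+b}}\pi_\gamma\le\tfrac1{32}\#U_{t+b}+\tfrac1{64}\#U_t ,
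\]
that is, $\#U_t\ge2\#U_{t+b}$. It follows that $\#U_0\ge2^n$. Since $e^{1/2}<2$, this contradicts \eqref{eq:U0} if $n$ is large, independently of $X$.
\end{proof}

\subsection{Placing the reserve}
We recall some facts from \cite{MSS}. A real polynomial $p(z_1,\dots,z_m)$ is \emph{real stable} if it has no zeros with all $\operatorname{Im}z_i>0$. A point $z\in\R^m$ is \emph{above the roots} of $p$ if $p>0$ on $z+[0,\infty)^m$. Write $\Phi^i_p=\partial_ip/p$.
\begin{enumerate}
\item[(a)] If $B$ is Hermitian and $A_i\ge0$, then $\det(B+\sum z_iA_i)$ is real stable or zero. The operators $1\pm\partial_i$ preserve real stability. Setting a variable equal to a real number gives a real stable polynomial or zero.
\item[(b)] Above the roots of a real stable polynomial $p$, each $\Phi^i_p$ is nonnegative, and it is nonincreasing and convex in each variable \cite[Lemma 5.7]{MSS}.
\item[(c)] Let $v_i$ be independent, finitely supported random vectors. The characteristic polynomials of the outcomes of $\sum v_iv_i^*$ form an interlacing family \cite[Theorem 4.5]{MSS}. In particular, their expectation has real roots, and some outcome has smallest eigenvalue at least the smallest of these roots.
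\end{enumerate}
The following lemma is the lower-barrier counterpart of the main estimate of \cite{MSS}; compare also \cite{BSS}.

\begin{lemma}\label{lem:select}
Let $v_1,\dots,v_m$ be independent, finitely supported random vectors in a finite-dimensional Hilbert space, and let $A_i=\mathbb E\,v_iv_i^*$. Suppose that $B\ge0$, $B+\sum A_i\ge I$ and $\tr A_i\le1/8$ for all $i$. Then some outcome satisfies $B+\sum v_iv_i^*\ge\frac14I$.
\end{lemma}

\begin{proof}
Fix $x\le1/4$, and let $p_0(z)=\det(B-xI+\sum z_iA_i)$. Since the determinant is affine under rank-one updates,
\[
\mathbb E\det\Big(B-xI+\sum v_iv_i^*\Big)=\prod_i(1+\partial_i)\,p_0\Big|_{z=0}.
\]
The matrix $B$ is a sum of deterministic rank-one terms. By (c), it is therefore enough to show that the right side is positive.

At $z=(\frac12,\dots,\frac12)$, the matrix that defines $p_0$ is at least $\frac14I$. So $z$ is above the roots of $p_0$, and $\Phi^i_{p_0}(z)\le4\tr A_i\le\frac12$ for all $i$.

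Now let $p$ be any real stable polynomial, and let $z$ be a point above its roots with $\Phi_p^i(z)\le\frac12$ for all $i$. We show that $\widetilde p=(1+\partial_j)p$ and $z'=z-\frac12e_j$ have the same properties. For $y\in z+[0,\infty)^m$, the polynomial $t\mapsto p(y+te_j)$ has only negative roots $-u_k$, and $\sum1/u_k=\Phi_p^j(y)\le\frac12$. Hence all $u_k\ge2$. It follows that $z'$ is above the roots of $p$ and that $\Phi^j_p(z')\le\frac43\cdot\frac12\le1$. Then $z'$ is also above the roots of $\widetilde p=p(1+\Phi_p^j)$, and (b) gives
\[
\Phi^i_{\widetilde p}(z')=\Phi^i_p(z')+\frac{\partial_j\Phi^i_p(z')}{1+\Phi_p^j(z')}\le\Phi^i_p(z')+\tfrac12\partial_j\Phi^i_p(z')\le\Phi^i_p(z)\le\tfrac12 .
\]
Applying this step for $j=1,\dots,m$, we conclude that $0$ is above the roots of $\prod(1+\partial_i)p_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $X\subset PW_K$ be finite-dimensional, take the weights of Lemma \ref{lem:balance}, and give $X$ the inner product associated with $\frac12\fq_w$. There is a finite set $F\subset\Gamma_1$ such that $\fb+\sum_{\gamma\in F}w_\gamma\fa_\gamma\ge\frac12\fq_w$ on $X$.

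By Carath\'eodory's theorem, for each $\gamma\in F$ there is a finitely supported random point $x_\gamma\in B_\gamma$ with $\mathbb E|f(x_\gamma)|^2=\fa_\gamma(f)$ for all $f\in X$. Take these points independent, and let $v_\gamma\in X$ represent the functional $f\mapsto\sqrt{w_\gamma}f(x_\gamma)$. Then $\mathbb E\norm{v_\gamma}^2=2\pi_\gamma\le1/8$. Lemma \ref{lem:select} and \eqref{eq:coercive} provide points $\lambda_\gamma\in B_\gamma$ such that
\begin{equation}\label{eq:final}
\fb(f)+\sum_{\gamma\in\Gamma_1}|f(\lambda_\gamma)|^2\ge\tfrac18\fq_w(f)\ge\frac{e^{-T}}{8C_1}\norm f^2,\qquad f\in X,
\end{equation}
where we put $\lambda_\gamma=\gamma$ for $\gamma\in\Gamma_1\setminus F$.

The constant does not depend on $X$. Let $X$ run through an increasing sequence of subspaces with dense union in $PW_K$, and pass to a subsequence along which every $\lambda_\gamma$ converges. By Lemma \ref{lem:basic}(1) and dominated convergence, the limit points satisfy the resulting lower bound on all of $PW_K$.
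\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Fix $K$ with $\cS(\Gamma,K)>0$. By Lemma \ref{lem:basic}(1),
\[
\sum_\gamma|f(\gamma+u_\gamma)-f(\gamma+u'_\gamma)|^2\le C\norm{u-u'}_\infty^2\norm f^2,\qquad f\in PW_K .
\]
So the set of $u$ for which $\Gamma_u$ is a sampling set for $PW_K$ is open. Bounded displacements do not change the surplus. Hence this set is dense, by Proposition \ref{prop:one} applied to each $\Gamma_u$.

Every compact set with positive surplus lies in the interior of a finite union of closed rational boxes with positive surplus. There are countably many such unions, and Baire's theorem completes the proof.
\end{proof}

\begin{remark}\label{rem:nbhd}
The proof shows that a generic perturbation is a sampling set for $PW_{K'}$, for some neighborhood $K'$ of each compact $K$ with $\cS(\Gamma,K)>0$.
\end{remark}

\section{From static to space-time samples}\label{sec:flow}

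In this section, $\Sigma$ is compact, $\psi$ is a real continuous function on $\Sigma$, and $f_t=e^{-t\psi(\bH)}f$ for $f\in PW_\Sigma$. Put
\[
\Sigma(s,\eps)=\{\xi\in\Sigma:|\psi(\xi)-s|\le\eps\},\qquad\norm f_\Lambda^2=\sum_{\lambda\in\Lambda}|f(\lambda)|^2 .
\]
By Lemma \ref{lem:basic}(1), $\norm f_\Lambda\le C\norm f$, so the upper bound in \eqref{eq:frame} holds. The following criterion is analogous to the wave packet test for conservative systems \cite{RTTT}.

\begin{lemma}\label{lem:window}
Let $L>0$. A separated set $\Lambda$ is stable on $PW_\Sigma$ if and only if for every $s\in\psi(\Sigma)$ there is $\eps>0$ such that $\Lambda$ is a sampling set for $PW_{\Sigma(s,\eps)}$.
\end{lemma}

\begin{proof}
For $f\in PW_{\Sigma(s,\eps)}$ and $t\le L$ we have $\norm{f_t-e^{-ts}f}\le C\eps\norm f$. So \eqref{eq:frame} implies $A\norm f^2\le C\norm f_\Lambda^2+C\eps^2\norm f^2$, and the last term can be absorbed when $\eps$ is small.

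Conversely, cover $\psi(\Sigma)$ by finitely many of the intervals $(s-\eps,s+\eps)$. Choose continuous real functions $g_j$, each supported in one of them, with $\sum g_j^2=1$ on $\psi(\Sigma)$. Writing $G_j=g_j(\psi(\bH))$, we have
\[
\norm f^2=\sum_j\norm{G_jf}^2\le C\sum_j\norm{G_jf}_\Lambda^2 .
\]
The functions $s\mapsto\int_0^Lh(t)e^{-ts}dt$, $h\in L^2(0,L)$, are dense in $C(\psi(\Sigma))$. Indeed, the Laplace transform of an annihilating measure is entire and vanishes on $(0,L)$. Approximating each $g_j$ within $\tau$ by such a function, we get
\[
\norm{G_jf}_\Lambda\le\norm{h_j}_{L^2(0,L)}\Big(\int_0^L\norm{f_t}_\Lambda^2\,dt\Big)^{1/2}+C\tau\norm f .
\]
For small $\tau$, the two inequalities give \eqref{eq:frame}.
\end{proof}

\begin{theorem}\label{thm:general}
A generic perturbation of a separated set $\Gamma$ is stable simultaneously for all $L>0$ and all pairs $(\Sigma,\psi)$ such that $\cS(\Gamma,\Sigma(s,0))>0$ for every $s\in\psi(\Sigma)$.
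\end{theorem}

\begin{proof}
By compactness, every neighborhood of the level set $\Sigma(s,0)$ contains $\Sigma(s,\eps)$ for some $\eps>0$. Apply Remark \ref{rem:nbhd} and Lemma \ref{lem:window}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:conv} and \ref{thm:heat}]
For a convolution flow, take $\psi=-\log\widehat\phi$. Part (2) of Theorem \ref{thm:conv} follows from Theorem \ref{thm:general} and \eqref{eq:classical}. By Lemma \ref{lem:window}, a stable set is a sampling set for $PW_K$ whenever $K$ is a level set of $\widehat\phi$ in $\Sigma$. Landau's inequality $D^-(\Gamma)\ge(2\pi)^{-d}|K|$ for such sets \cite{La,NO} gives part (1).

For the heat flow, take $\Sigma=[-M,c^2]$ and $\psi(E)=E$. Part (2) of Theorem \ref{thm:heat} is a case of Theorem \ref{thm:general}. If $\Gamma$ is stable and $E<c^2$, then $\Gamma$ is a sampling set for $PW_{[E-\eps,E+\eps]}$ for small $\eps$. So part (1) follows from Corollary \ref{cor:landau}. The lower bound in \eqref{eq:rate} follows from part (1) and \eqref{eq:sandwich}. For the upper bound, apply part (2) and \eqref{eq:sandwich} to a lattice whose density exceeds $\sup_{E\le c^2}\mu(E)$.
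\end{proof}

\begin{remark}
Any injective continuous $\psi$ has the same level sets as $\psi(E)=E$. Hence the perturbations in Theorem \ref{thm:heat} and Corollary \ref{cor:main} are also stable for all the fractional flows $e^{-t(H+M)^\alpha}$, $\alpha>0$.
\end{remark}

\section{The density of states of an isotropic medium}\label{sec:dos}

We now prove Theorem \ref{thm:dos}. The idea is to multiply an approximate eigenfunction by an exponential of large rate $k$. The Fourier transform of the product concentrates near a sphere of codimension two, in a region whose volume tends to zero when $d\le3$. Exponential conjugation is classical in the work of Thomas \cite{Th} and of Sylvester and Uhlmann \cite{SU}. To handle a Lipschitz conductivity, we average over the direction of the exponential, as Haberman and Tataru \cite{HT} did in the Calder\'on problem.

Throughout, $d\le3$, $a$ is scalar, $|E|\le M$, and the constants $C$ depend only on $M$. Put
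\[
b=\frac{\nabla a}{2a},\qquad W=|b|^2+\frac{V-E}a,\qquad qu=\nabla\cdot(bu)-b\cdot\nabla u .
\]
The functions $b$ and $W$ are bounded. The operator $q:H^1\to H^{-1}$ commutes with multiplication by smooth functions. A direct computation gives
\begin{equation}\label{eq:liouville}
(-\Delta+q+W)(\sqrt a\,f)=a^{-1/2}(H-E)f .
\end{equation}

\subsection{A local estimate}
For a unit vector $e$ and $k\ge1$, let
\[
p(\xi)=|\xi|^2-k^2+2ik\,e\cdot\xi,\qquad T_e=p(D)+q+W,\qquad D=-i\nabla .
\]
Thus $T_e=e^{ke\cdot x}(-\Delta+q+W)e^{-ke\cdot x}$. Write $\xi=\xi_1e+\xi'$ with $\xi'\perp e$. If $|p(\xi)|\le t\le k^2/4$, then $|\xi_1|\le t/(2k)$ and $k/2\le|\xi'|\le|\xi|\le2k$. For fixed $\xi_1$, the number $|\xi'|^2$ lies in an interval of length $2t$. Therefore
\begin{equation}\label{eq:tube}
|\{\xi:|p(\xi)|\le t\}|\le Ck^{d-4}t^2,\qquad t\le k^2/4 .
\end{equation}
For $d=1$ this set is empty.

\begin{lemma}\label{lem:local}
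Let $k$ be sufficiently large. For every cube $Q$ and every unit vector $e$, there is an operator $B$ on $L^2$, with norm bounded in terms of $k$ and $M$, such that
\[
\norm w\le\norm{T_ew}+\norm{Bw}
\]
for all $w\in H^1$ supported in $Q$ with $T_ew\in L^2$. Moreover, $\rank B\le n(Q,e)$, where $n(Q,-e)=n(Q,e)$ and the average of $n(Q,e)$ over $e$ is at most $Ck^{-1/2}(\log k)|Q|$.
\end{lemma}

\begin{proof}
We may replace $b$ by $b\un_Q$ in $q$, since this does not change $qw$. Let $h=T_ew$ and $\cE=\norm w+\norm h$. Taking the real part of $\langle T_ew,w\rangle$, we get $\norm{\nabla w}\le Ck\cE$.

Let $\Pi^\flat$ and $\Pi^\sharp$ be the Fourier projections onto $|\xi|\le2k$ and $|\xi|>2k$. On the second region, $|p(\xi)|\ge\frac34|\xi|^2$. The equation $p(D)w=h-Ww-\nabla\cdot(bw)+b\cdot\nabla w$ then gives
\begin{equation}\label{eq:apriori}
\norm{p(D)\Pi^\flat w}\le Ck\cE,\qquad k\norm{\Pi^\sharp w}+\norm{\nabla\Pi^\sharp w}\le C\cE .
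\end{equation}

Let $\nu$ be a large constant and $k\ge4\nu$. Let $\Pi_0$ and $\Pi_1$ be the Fourier projections onto $|p|\le\nu$ and $\nu<|p|\le\nu k$. By \eqref{eq:apriori},
\[
\norm{(I-\Pi_0-\Pi_1)w}\le C\cE/\nu,\qquad\norm{\Pi_1q\Pi^\sharp w}\le C\cE .
\]
We also have
\[
\Pi_1w=p(D)^{-1}\Pi_1\big(h-Ww-q\Pi^\sharp w-q\Pi^\flat w\big),
\]
and the first three terms on the right have norm at most $C\cE/\nu$. To treat the last one, put
\[
m=(1+|p|/k)^{-1},\qquad A=p(D)^{-1}\Pi_1\,q\,\Pi^\flat m(D),\qquad w^\flat=m(D)^{-1}\Pi^\flat w .
\]
Then $\norm{w^\flat}\le C\cE$ by \eqref{eq:apriori}, and altogether
\[
\norm w\le C\cE/\nu+\norm{\Pi_0\un_Qw}+\norm{Aw^\flat},
\]
with $C$ independent of $\nu$. Apply \eqref{eq:trunc} with $t=1/\nu$ to $\Pi_0\un_Q$ and to $A$. Then fix $\nu$ so large that the error terms add up to at most $\cE/2$. This gives the required inequality, with
\[
n(Q,e)=C\big(\norm{\Pi_0\un_Q}_{HS}^2+\norm A_{HS}^2\big).
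\]
This number depends on $p$ only through $|p|$, so it is even in $e$. By \eqref{eq:tube}, its first term is at most $Ck^{d-4}|Q|$.

It remains to average $\norm A_{HS}^2$, and we may assume $d\in\{2,3\}$. In frequency variables, $q$ is the convolution with $(2\pi)^{-d}\,i\theta\cdot\widehat b(\theta)$. Hence
\[
\norm A_{HS}^2\le C\int_{|\theta|\le4k}|\theta|^2|\widehat b(\theta)|^2J(\theta,e)\,d\theta,\qquad
J(\theta,e)=\int_{\nu<|p(\xi)|\le\nu k}\frac{m(\xi-\theta)^2}{|p(\xi)|^2}\,d\xi .
\]
By rotation invariance, averaging $J$ over $e$ is the same as fixing $e$ and averaging over $\omega\in S^{d-1}$, where $\theta=\rho\omega$ and $\rho=|\theta|$. Fix $\xi$ in the domain of integration. Let $\omega_1$ and $\omega_2$ be the components of $\omega$ along $e$ and $\xi'$. Then
\[
p(\xi-\rho\omega)=p(\xi)+\rho^2-2\rho\big((\xi_1+ik)\omega_1+|\xi'|\omega_2\big).
\]
Since $|\xi_1|\le k$ and $|\xi'|\ge k/2$, the condition $|p(\xi-\rho\omega)|\le2^jk$ confines $(\omega_1,\omega_2)$ to a disc of radius $C2^j/\rho$.

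The probability that $(\omega_1,\omega_2)$ lies in a given disc of radius $t$ is at most $Ct^{d/2}$. This is clear for $d=2$. For $d=3$, it follows because the pair has density $(2\pi)^{-1}(1-\omega_1^2-\omega_2^2)^{-1/2}$ on the unit disc. Thus the average of $m(\xi-\rho\omega)^2$ is at most
\[
C\sum_{j\ge0}4^{-j}(2^j/\rho)^{d/2}\le C\rho^{-d/2}.
\]
By \eqref{eq:tube}, the integral of $|p|^{-2}$ over $\nu<|p|\le\nu k$ is at most $Ck^{d-4}\log k$. Since $\int|\widehat b|^2\le C|Q|$, the average of $\norm A_{HS}^2$ is at most
\[
Ck^{2-d/2}\,k^{d-4}(\log k)|Q|\le Ck^{-1/2}(\log k)|Q|.\qedhere
\]
\end{proof}

\subsection{Counting the states}

\begin{proof}[Proof of Theorem \ref{thm:dos}]
Since $\cN([-2M,2M])\le C$, we may assume that $\eps$ is small. Put
\[
k=(\log1/\eps)^{1/6},\qquad S=\tfrac12k^5,\qquad\varphi(x)=k\dist(x\cdot e,2S\Z),
\]
where $e$ is a unit vector to be chosen later. Then $1\le e^\varphi\le\eps^{-1/2}$, and $\nabla\varphi=\pm ke$ away from the hyperplanes $x\cdot e\in S\Z$.

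Let $f\in PW_{[E-2\eps,E+2\eps]}$ and $v=e^\varphi\sqrt a\,f$. We have
\begin{equation}\label{eq:v}
\norm{e^\varphi(H-E)f}\le C\sqrt\eps\,\norm v,\qquad\norm{\nabla v}\le Ck\norm v .
\end{equation}
The first bound follows from $\norm{(H-E)f}\le2\eps\norm f$. The second follows from the first and the identity
\[
\operatorname{Re}\langle(H-E)f,e^{2\varphi}f\rangle=\int a|\nabla(e^\varphi f)|^2+\int\big(V-E-a|\nabla\varphi|^2\big)|e^\varphi f|^2 .
\]

Let $\kappa$ be a large constant and $\ell=\kappa k$. Take a smooth partition of unity $\sum_{j\in\Z^d}\chi_j^2=1$, where $\chi_j(x)=\chi(x/\ell-j)$ is supported in $Q_j=\ell(j+[-1,1]^d)$. Put $w_j=\chi_jv$. Call $j$ \emph{regular} if $Q_j$ meets none of the hyperplanes, and \emph{singular} otherwise.

For regular $j$, let $e_j=\pm e$ be the direction of $\nabla\varphi$ on $Q_j$. By \eqref{eq:liouville},
\[
T_{e_j}w_j=\chi_je^\varphi a^{-1/2}(H-E)f-2\nabla\chi_j\cdot(\nabla-ke_j)v-(\Delta\chi_j)v .
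\]
So \eqref{eq:v} gives $\sum_{\rm regular}\norm{T_{e_j}w_j}^2\le C(\eps+\kappa^{-2})\norm v^2$. Let $B_j$ be the operator of Lemma \ref{lem:local} for $Q_j$ and $e_j$.

For singular $j$, let $B_j$ replace a function by its means over the cubes of a grid of side $1/(\kappa k)$ that meet $Q_j$. Then $\rank B_j\le C(\kappa k\ell)^d$, and Poincar\'e's inequality gives
\[
\norm{w_j}^2\le C(\kappa k)^{-2}\norm{\nabla w_j}^2+\norm{B_jw_j}^2 .
\]
Summing over all $j$ and using \eqref{eq:v} again, we obtain
\[
\norm v^2\le C(\eps+\kappa^{-2})\norm v^2+2\sum_j\norm{B_jw_j}^2 .
\]
Fix $\kappa=\kappa(M)$ so that the first term can be absorbed for small $\eps$. Then
\[
\norm f^2\le C\sum_j\norm{B_j(\chi_je^\varphi\sqrt a\,f)}^2 .
\]
Hence Lemma \ref{lem:landau} applies to $K=[E-\eps,E+\eps]$ and $K'=[E-2\eps,E+2\eps]$, with constants independent of $e$.

Let $Q$ be a cube of large side $R$, and consider the indices $j$ with $\dist(\ell j,Q)\le\sqrt R$. By Lemma \ref{lem:local}, we can choose $e$ so that the sum of $n(Q_j,e)$ over these indices is at most $Ck^{-1/2}(\log k)R^d$. At most $C(R/\ell)^d\ell/S$ of the indices are singular, and their ranks add up to at most $Ck^d(\ell/S)R^d\le Ck^{-1}R^d$. Lemma \ref{lem:landau} now gives
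\[
\cN([E-\eps,E+\eps])\le Ck^{-1/2}\log k\le C\big(\log\tfrac1\eps\big)^{-1/13}.\qedhere
\]
\end{proof}

\end{document}
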